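\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\edim}{edim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
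\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\hdR}{\widehat{\mathrm{dR}}{}^{\mathrm{an}}}
\newcommand{\pe}{\mathrm{pro\acute{e}t}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\ot}{\otimes^{\mathrm{L}}}

\title{The de Rham period sheaf of a singular rigid space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every rigid space $X$ over a $p$-adic field, we show that the Hodge-completed analytic derived de Rham complex of $X_{\pe}$ over $X$ is concentrated in degree $0$ and equals Scholze's period sheaf $\OB$. This removes the smoothness hypothesis from a theorem of Guo--Li and answers two questions of theirs. We also determine exactly when the isomorphism is a filtered one.
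\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several period rings of $p$-adic Hodge theory can be recovered from Illusie's derived de Rham complex \cite{Ill72}. Beilinson \cite{Bei12} obtained $B_{\dR}^+$ in this way from the extension $\overline{\QQ}_p/\QQ_p$, and Bhatt \cite{Bha12b} obtained $A_{\mathrm{crys}}$ from $\overline{\ZZ}_p/\ZZ_p$.

Guo and Li \cite{GL21} found the geometric form of Beilinson's result. Let $X$ be a smooth rigid space over a $p$-adic field $k$, and let $\BdR$ and $\OB$ be Scholze's period sheaves on its pro-\'etale site \cite{Sch13,Sch16}. The main theorem of \cite{GL21} gives filtered isomorphisms
\[
\BdR\cong\hdR_{X_\pe/k}\qquad\text{and}\qquad\OB\cong\hdR_{X_\pe/X}
\]
with Hodge-completed analytic derived de Rham complexes. Smoothness is irrelevant to the first isomorphism. It is essential to their proof of the second, which compares graded pieces. For singular $X$ the graded pieces of the Hodge filtration can have cohomology in infinitely many negative degrees.

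Guo and Li construct $\hdR_{X_\pe/X}$ as a hypersheaf when $X$ is a local complete intersection, and bound it below by minus the embedded codimension. They also show that it lives in degree $0$ when $\dim X=0$. They ask whether the graded pieces satisfy hyperdescent for every $X$ \cite[Question 4.16]{GL21}. They further ask when the complex lives in degree $0$, and whether it is then given by a construction like Scholze's \cite[Question 1.3]{GL21}. Our main result is that no hypothesis on $X$ is needed for any of this.

\begin{theorem}[see Theorems \ref{affinoid comparison}, \ref{hyperdescent} and \ref{sheaf comparison} for the precise statements]\label{intro main}
Let $X$ be an arbitrary rigid space over $k$.
\begin{enumerate}
\item The Hodge-graded pieces of the analytic derived de Rham complex of $X_\pe$ over $X$ satisfy hyperdescent on affinoid perfectoid objects.
\item There is a natural filtered map
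\[
\gamma\colon\hdR_{X_\pe/X}\longrightarrow\OB
\]
which is an isomorphism of underlying algebras. In particular $\hdR_{X_\pe/X}$ lives in degree $0$. The image of $\scrH^0(\Fil^n)$ is $\ker(\theta)^n$.
\item If $X$ is quasi-compact, there is an integer $e$ such that the maps
\[
\scrH^{-i}(\hdR_{X_\pe/X}/\Fil^{n+e+i})\longrightarrow\scrH^{-i}(\hdR_{X_\pe/X}/\Fil^{n})
\]
vanish for all $i\geq1$ and all $n$.
\item The sheaf $\OB$ is flat over $\cO_X$.
\end{enumerate}
\end{theorem}

For reduced $X$, the sheaf $\OB$ here is given by the formula of \cite{Sch16} without change. For non-reduced $X$ we use a ring of definition in that formula in place of the ring of power-bounded elements, whose $p$-adic completion would lose the nilpotents. The proofs apply to all perfectoid algebras over an affinoid, whether or not they are pro-\'etale over it.

Part (3) says that, in each cohomological degree, the Hodge filtration and the $\ker(\theta)$-adic filtration agree up to a bounded shift. They need not agree exactly, as Guo and Li observed for $k[x]/(x^2)$. Our second result gives the exact range of validity of their theorem in its filtered form.

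\begin{theorem}[see Theorem \ref{filtered criterion}]\label{intro filtered}
The map $\gamma$ is a filtered isomorphism if and only if $X$ is a local complete intersection and, for every $j\geq1$, the locus where $X$ has embedded codimension at least $j$ has codimension at least $j$ in $X$.
\end{theorem}

For instance, $\gamma$ is a filtered isomorphism for every reduced hypersurface in a smooth rigid space. The Poincar\'e sequence of \cite{Sch13,GL21} also extends to all rigid spaces.

\begin{theorem}[see Corollary \ref{Poincare} for the precise statement]
For every rigid space $X$ over $k$ there is a strict exact sequence, in the derived sense of \cite{GL21} and for the Hodge filtrations,
\[
\BdR\longrightarrow\OB\xrightarrow{\nabla}\OB\ot_{\cO_X}\LL^\an_{X/k}\xrightarrow{\nabla}\OB\ot_{\cO_X}\mathrm{L}\wedge^2\LL^\an_{X/k}\xrightarrow{\nabla}\cdots.
\]
\end{theorem}

We describe the main step. If $B$ is a perfectoid algebra over an affinoid algebra $A$, then $\hdR_{B/A}$ is the Hodge-completed derived de Rham complex of the surjection $\theta\colon A\widehat\otimes\Ainf(B^+)\to B$. For a surjection of Noetherian $\QQ$-algebras, Bhatt \cite{Bha12a} identifies this complex with the adic completion. Our rings are not Noetherian, and what is missing is an Artin--Rees lemma. We prove one, with a constant independent of $B$ (Theorem \ref{Artin Rees}). By $v$-descent it is enough to work over a valuation ring, and by d\'evissage it is enough to treat a regular sequence $f_1,\dots,f_c$. A counting argument produces $c-1$ elements of the ideal $(f_1,\dots,f_c)$ whose leading forms have bounded degree and form a regular sequence over the residue field. Over the fraction field it produces $c$ such elements. These two facts together control the Koszul homology. For uniform Artin--Rees theorems in the Noetherian setting see, for example, \cite{DO89}.

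To our knowledge, Theorem \ref{intro main}(2) was known only in the smooth and zero-dimensional cases treated in \cite{GL21}. Cohomology theories over $B_{\dR}^+$ for singular spaces are studied by Guo \cite{Guo21} and Wu \cite{Wu26}. Ansch\"utz and Mann \cite{AM24} prove $v$-hyperdescent for solid modules on affinoid perfectoid spaces satisfying a finite-dimensionality condition, which offers another approach to part (1) on $X_\pe$. Our proof of (1) needs no such condition. It uses descent along resolutions of singularities, a method applied to the completed structure sheaf by Guo \cite{Guo23}. The condition in Theorem \ref{intro filtered} is known in commutative algebra as the condition for the symmetric algebra of $\Omega^1$ to be a complete intersection \cite{Avr81,SUV12}. Our proof of that theorem borrows from Bhatt--Iyengar--Ma \cite{BIM19} the idea of exploiting the finite flat dimension of perfectoid quotients. The depth estimate in it is an analogue of \cite[Theorem 4.25]{BMP24}.

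The paper is organized as follows. Section \ref{conventions} fixes notation. Section \ref{affinoid theory} proves the Artin--Rees lemma and the comparison for rings. Section \ref{sheaf theory} proves hyperdescent and passes to sheaves. Section \ref{Hodge filtration} proves Theorem \ref{intro filtered}, using estimates on Tor dimension which are collected in the Appendix.

\section{Notation and Conventions}\label{conventions}

\subsection{Notation}
The field $k$ is a complete discretely valued extension of $\QQ_p$ with perfect residue field. We write $W$ for the Witt ring of the residue field, $k_0=W[1/p]$, and $K$ for the completion of $k(\mu_{p^\infty})$. For an affinoid algebra $A$ over $k$ (or $k_0$), a \emph{perfectoid $A$-algebra} $B$ is a perfectoid affinoid $K$-algebra $(B,B^+)$ with a map of Huber pairs $(A,A^\circ)\to(B,B^+)$ over $k$ (or $k_0$). We fix a generator $\xi$ of the kernel of $\Ainf(\cO_K)\to\cO_K$. It is a non-zero-divisor in $\Ainf(B^+)$ and generates the kernel of $\Ainf(B^+)\to B^+$ \cite[Lemma 6.3]{Sch13}.

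We write $\TT^m=\Spa(k\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle)$. The unit disc is covered by $\{|T|=1\}$ and $\{|T-1|=1\}$. Hence every affinoid has a finite cover by affinoids that are Zariski closed in some $\TT^m$.

Derived tensor products are written $\ot$, and $\rmH_i=\rmH^{-i}$. A complex is \emph{discrete} if it lives in degree $0$, and \emph{connective} if it lies in $\scrD^{\leq0}$. For a finite sequence $f=(f_1,\dots,f_c)$ in a ring, $\Kos(f;M)$ is the Koszul complex, $\rmH_i(f;M)$ is its homology, and $\Kos^\vee(f;M)$ is its version in cohomological degrees $[0,c]$. If $h_1,\dots,h_s$ lie in the ideal $(f)$, a change of basis gives an isomorphism, natural in $M$,
\begin{equation}\label{Koszul splitting}
\Kos(f,h;M)\cong\Kos(f,0,\dots,0;M)=\bigoplus_{j=0}^s\Kos(f;M)^{\oplus\binom sj}[j].
\end{equation}

\subsection{Towers}
A tower $(M_n)_{n\geq0}$ of modules is \emph{$e$-null} if $M_{n+e}\to M_n$ is zero for every $n$. If $M'\to M\to M''$ is an exact sequence of towers, $M'$ is $e'$-null and $M''$ is $e''$-null, then $M$ is $(e'+e'')$-null.

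\subsection{Analytic derived de Rham complexes}\label{recollection}
Let $A$ be a $k$-affinoid algebra and $B$ a perfectoid $A$-algebra. For any ring of definition $A_0\supset\cO_k$ of $A$, the complex $\dR^\an_{B/A}/\Fil^n$ is obtained from $\dR_{B^+/A_0}/\Fil^n$ by derived $p$-completion followed by inverting $p$, and $\hdR_{B/A}$ is the derived limit over $n$ \cite[Construction 4.3, Lemma 4.8]{GL21}. We write $\Gr^n_{B/A}$ for the graded pieces. By \cite[Theorem 4.9]{GL21} we have $\Gr^n_{B/A}=\LSym^n_B\Gr^1_{B/A}$, and there is a functorial triangle
\begin{equation}\label{Faltings}
B\cdot\xi\longrightarrow\Gr^1_{B/A}\longrightarrow\LL^\an_{A/k}\ot_AB.
\end{equation}
Here the analytic cotangent complex $\LL^\an_{A/k}$ is connective and pseudo-coherent. Thus $\Gr^n_{B/A}$ has a finite filtration, functorial for maps over $K$, with graded pieces
\begin{equation}\label{pieces}
\LSym^j_A(\LL^\an_{A/k})\ot_AB,\qquad0\leq j\leq n.
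\end{equation}
In particular $\Gr^n_{B/A}$ is connective. It also follows that the filtered algebra $\hdR_{B/A}$ does not change if $A$ is replaced by an \'etale affinoid $A$-algebra through which $A\to B$ factors.

\subsection{Hypersheaves and products of points}
Let $X_\pe^\omega$ be the basis of $X_\pe$ formed by the affinoid perfectoid objects over $K$ whose image lies in an affinoid open of $X$. As in \cite[Sections 2.3 and 2.4]{GL21}, we identify hypersheaves of complexes on this basis with objects of the derived category of sheaves on $X_\pe$. The pullback to $X_\pe$ of a sheaf on $X$ is denoted by the same symbol.

A \emph{product of points} is a perfectoid affinoid $K$-algebra with $B^+=\prod_iC_i^+$ and $B=B^+[1/p]$, where the $(C_i,C_i^+)$ are perfectoid affinoid fields over $K$. The following is standard.

\begin{lemma}\label{points}
\begin{enumerate}
\item Every perfectoid affinoid $K$-algebra $B$ has a $v$-hypercover $B\to B^\bullet$ by products of points, and the complex $0\to B\to B^0\to B^1\to\cdots$ is exact.
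\item In a product of points, every finitely generated ideal is principal and the annihilator of every element is generated by an idempotent. All local rings are valuation rings.
\end{enumerate}
\end{lemma}

\begin{proof}
The completed residue fields at all points of $\Spa(B,B^+)$ give a $v$-cover by a product of points. Affinoid perfectoid spaces are stable under fiber products, so we can iterate. Exactness follows because $\cO$ is a $v$-sheaf without higher cohomology on affinoid perfectoids \cite[Theorem 8.7, Proposition 8.8]{Sch17}. The first two assertions of (2) are checked coordinatewise in $B^+$, and pass to localizations. A local ring with these two properties is a valuation ring.
\end{proof}

\section{Affinoid theory}\label{affinoid theory}

\subsection{The period ring}

\begin{construction}\label{period ring}
Let $A$ be an affinoid algebra over $k$ or $k_0$, let $A_0\supset W$ be a ring of definition, and let $B$ be a perfectoid $A$-algebra. Put
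\[
\Lambda_A=\big(A_0\widehat\otimes_W\Ainf(B^+)\big)[1/p],
\]
where the tensor product is $p$-adically completed. This ring is independent of $A_0$ and has a natural surjection $\theta\colon\Lambda_A\to B$. We define
\[
\OB(B/A)=\varprojlim_n\Lambda_A/\ker(\theta)^n.
\]
\end{construction}

Let $P=k_0\langle T_1,\dots,T_N\rangle$ and let $B$ be a perfectoid $P$-algebra. Choose lifts $\tilde t_i\in\Ainf(B^+)$ of the images $t_i\in B^+$ of the $T_i$. Put $u_0=\xi$ and $u_i=T_i-\tilde t_i$ for $1\leq i\leq N$. Then
\[
W\langle T_1,\dots,T_N\rangle\widehat\otimes_W\Ainf(B^+)=\Ainf(B^+)\langle u_1,\dots,u_N\rangle,
\]
and the kernel of the map from this ring to $B^+$ is generated by the regular sequence $u_1,\dots,u_N,u_0$. We use the following notation throughout:
\[
S=S(B)=\OB(B/P)=\BdR(B)[\![u_1,\dots,u_N]\!],\qquad J=(u_0,\dots,u_N).
\]
The letter $J$ also denotes the corresponding ideal of $\Lambda_P$, so that $\Lambda_P/J^n=S/J^n$. The graded ring $\Gr_JS$ is the polynomial ring $B[u]=B[u_0,\dots,u_N]$. The map $P\to S/\xi=B[\![u_1,\dots,u_N]\!]$ is Taylor expansion at $(t_1,\dots,t_N)$.

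\subsection{A uniform Artin--Rees lemma}

\begin{theorem}\label{Artin Rees}
Let $M$ be a finite $P$-module. There is an integer $e$ such that, for every perfectoid $P$-algebra $B$ and every $i\geq1$, the tower $\big(\Tor_i^P(M,S(B)/J^n)\big)_n$ is $e$-null.
\end{theorem}

We begin with two lemmas of commutative algebra.

\begin{lemma}\label{Hilbert}
Let $F$ be an infinite field, let $\fa\subset F[u]=F[u_0,\dots,u_N]$ be a homogeneous ideal, and let $r\geq1$ and $1\leq\delta\leq N+1$.
\begin{enumerate}
\item If $\dim_F(F[u]/\fa)_r<\binom{r+\delta}{\delta}$, then $\fa_r$ contains a regular sequence of length $N+1-\delta$.
\item If $\sum_{j\leq r}\dim_F(F[u]/\fa)_j<\binom{r+\delta}{\delta}$, then $\fa_r$ contains a regular sequence of length $N+2-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the Krull dimension of $F[u]/(\fa_r)$. As $F$ is infinite, prime avoidance gives a regular sequence of length $N+1-m$ in $\fa_r$. We may assume $m\geq1$. There are $m$ linear forms which are algebraically independent modulo $(\fa_r)$. For $j\leq r$, the monomials of degree $j$ in these forms are linearly independent modulo $\fa_j$: a relation, multiplied by a power of one of the forms, would give a relation in degree $r$. Hence $\dim_F(F[u]/\fa)_j\geq\binom{j+m-1}{m-1}$ for $j\leq r$, and the sum of these numbers is $\binom{r+m}{m}$. So $m\leq\delta$ in case (1), and $m\leq\delta-1$ in case (2).
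\end{proof}

\begin{lemma}\label{Koszul}
Let $R$ be a ring and $J$ an ideal such that $V=R/J$ is local and $\Gr_JR=V[u]$. Let $Q=Q^0\supset Q^1\supset\cdots$ be a filtered $R$-module with $JQ^n\subset Q^{n+1}$ and $\Gr Q\cong G\otimes_VV[u]$ for some $V$-module $G$. Let $f_1,\dots,f_c\in R$. Suppose that $h_1,\dots,h_s\in(f)\cap J^r$ have classes $\bar h_j\in J^r/J^{r+1}$ which form a regular sequence in the polynomial ring over the residue field of $V$. Then the tower $(\rmH_i(f;Q/Q^n))_n$ is $sr$-null for every $i>c-s$.
\end{lemma}

\begin{proof}
Each homogeneous component of $\Kos(\bar h;V[u])$ is a bounded complex of finite free $V$-modules which becomes discrete over the residue field. It is therefore homotopy equivalent to a free module in degree $0$. So the homogeneous components of $\Kos(\bar h;\Gr Q)$ are discrete.

Put $Q^m=Q$ for $m<0$. Let $C_n$ be the quotient of $\Kos(h;Q)$ whose term in homological degree $j$ is $(Q/Q^{n-jr})^{\oplus\binom sj}$. It is a finite successive extension of homogeneous components of $\Kos(\bar h;\Gr Q)$, so it is discrete. The map $\Kos(h;Q/Q^{n+sr})\to\Kos(h;Q/Q^n)$ factors through $C_{n+sr}$. Hence
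\[
\Kos(f,h;Q/Q^{n+sr})\longrightarrow\Kos(f,h;Q/Q^n)
\]
factors through $\Kos(f;C_{n+sr})$, which has no homology above degree $c$. By \eqref{Koszul splitting}, $\rmH_i(f;-)$ is a natural direct summand of $\rmH_{i+s}(f,h;-)$. The lemma follows.
\end{proof}

The following is the essential case of Theorem \ref{Artin Rees}.

\begin{proposition}\label{valuation case}
Let $f_1,\dots,f_c$ be a regular sequence in $P$, with $c\geq1$. There is an integer $r$ such that, for every product of points $B$ over $P$ and every $i\geq1$, the tower $(\rmH_i(f;S/J^n))_n$ is $2cr$-null.
\end{proposition}

\begin{proof}
Put $d=N-c$. By Noether normalization \cite[6.1.2]{BGR84}, we may choose the coordinates of $P$ so that $P/(f)$ is finite over $P'=k_0\langle T_1,\dots,T_d\rangle$, say generated by $\mu$ elements as a module. This does not affect $S$ or $J$. Put $r=\mu(d+2)$, so that
\begin{equation}\label{count}
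w:=\mu\binom{r+d+1}{d+1}<(\mu+1)\binom{r+d+1}{d+1}=\binom{r+d+2}{d+2}.
\end{equation}

The towers consist of $\BdR(B)$-modules killed by powers of $\xi$. It is therefore enough to prove the assertion after localizing at a prime of $\BdR(B)$ containing $\xi$. Let $\widetilde V$ be the local ring at such a prime. By Lemma \ref{points}, $V=\widetilde V/\xi$ is a valuation ring, and it contains $\QQ$. Put $R=S\otimes_{\BdR(B)}\widetilde V$, so that $\Gr_JR=V[u]$. Let $\fa$ be the kernel of $V[u]\to\Gr_J(R/(f))$. Thus $\fa_r$ is the image of $(f)\cap J^r$ in $J^r/J^{r+1}$.

Say that a $\widetilde V$-module has \emph{width at most $m$} if it has a filtration with $m$ graded pieces, each a subquotient of $V$. This property passes to submodules and quotients. Since the ideals of $V$ are totally ordered, a vector space over the residue field of $V$ which has width at most $m$ has dimension at most $m$.

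We claim that $\bar R=R/((f)+J^{r+1})$ has width at most $w$. Let $\mathfrak y=(u_0,\dots,u_d)$. The $V$-module $\bar R/\mathfrak y\bar R$ is generated by the image of $P/(f)$. By Taylor's formula, the image of $P'$ in $\bar R/\mathfrak y\bar R$ lies in the image of $V$. Hence $\bar R/\mathfrak y\bar R$ is generated by $\mu$ elements over $V$, and $\mathfrak y^j\bar R/\mathfrak y^{j+1}\bar R$ is generated by $\mu\binom{j+d}{d}$ elements. Since $\mathfrak y^{r+1}\bar R=0$, summing over $0\leq j\leq r$ proves the claim.

Suppose first that $V$ is a field. Then $\sum_{j\leq r}\dim_V(V[u]/\fa)_j$ is the length of $\bar R$ over $\widetilde V$, which is at most $w$. By \eqref{count} and Lemma \ref{Hilbert}(2) with $\delta=d+2$, Lemma \ref{Koszul} applies with $s=c$. So the tower $\rmH_i(f;R/J^n)$ is $cr$-null for $i\geq1$.

Now let $V$ be arbitrary. The module $(V[u]/\fa)_r=J^r\bar R$ has width at most $w$, so its reduction to the residue field has dimension at most $w$. Apply Lemma \ref{Hilbert}(1), with $\delta=d+2$, to the image of $\fa$ over the residue field, and lift the resulting forms to $(f)\cap J^r$. We see that Lemma \ref{Koszul} applies with $s=c-1$.

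Let $R'$ be the localization of $R$ corresponding to the fraction field $F$ of $V$. The maps $R/J^n\to R'/J^n$ are injective, as they are so on graded pieces. Let $Q$ be the cokernel of $R\to R'$, filtered by the images of the $J^nR'$. Then $\Gr Q=(F/V)\otimes_VV[u]$, and we have exact sequences
\[
\rmH_{i+1}(f;Q/Q^n)\longrightarrow\rmH_i(f;R/J^n)\longrightarrow\rmH_i(f;R'/J^n).
\]
Let $i\geq1$. The left tower is $(c-1)r$-null by Lemma \ref{Koszul}, and the right tower is $cr$-null by the case of a field. So the middle tower is $2cr$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Artin Rees}]
We first let $B$ range over products of points only. For these we show, by descending induction on $i\geq1$, that for every finite module $M$ the tower $\Tor_i^P(M,S/J^n)$ is $e$-null for some $e$ independent of $B$. For $i>N$ the tower vanishes, as $P$ is regular of dimension $N$. For the inductive step, a prime filtration reduces us to $M=P/\fq$ with $\fq$ prime, and we may assume that $\fq$ has height $c\geq1$. Choose a regular sequence $f_1,\dots,f_c$ in $\fq$. Then $\fq$ is an associated prime of $P/(f)$, so there is an injection $M\to P/(f)$, with cokernel $M'$ say. In the exact sequence
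\[
\Tor_{i+1}^P(M',S/J^n)\longrightarrow\Tor_i^P(M,S/J^n)\longrightarrow\rmH_i(f;S/J^n),
\]
the left tower is covered by the inductive hypothesis and the right one by Proposition \ref{valuation case}. This completes the induction. Given $M$, we fix one $e$ that works for all $i\geq1$.

Let now $B$ be arbitrary, and take $B\to B^\bullet$ as in Lemma \ref{points}. The complex of $P$-modules
\[
0\to S(B)/J^n\to S(B^0)/J^n\to S(B^1)/J^n\to\cdots
\]
is exact, because its $J$-adic graded pieces are direct sums of copies of the complex in that lemma. Let $Z^m_n\subset S(B^m)/J^n$ be the cocycles, so that $Z^0_n=S(B)/J^n$. We have exact sequences
\[
\Tor^P_{i+1}(M,Z_n^{m+1})\longrightarrow\Tor^P_i(M,Z^m_n)\longrightarrow\Tor^P_i(M,S(B^m)/J^n).
\]
By descending induction on $i$, the tower $\Tor_i^P(M,Z^m_n)$ is $(N+1-i)e$-null for all $m$ and $1\leq i\leq N+1$. The theorem follows, with the constant $Ne$.
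\end{proof}

\begin{corollary}\label{flat}
For every perfectoid $P$-algebra $B$, the ring $S(B)$ is flat over $P$, and $M\otimes_PS=\varprojlim_nM\otimes_PS/J^n$ for every finite $P$-module $M$.
\end{corollary}

\begin{proof}
As $M$ is perfect over $P$, the complex $M\ot_PS$ is the derived limit of the $M\ot_PS/J^n$. By Theorem \ref{Artin Rees} this limit is the discrete module $\varprojlim_nM\otimes_PS/J^n$.
\end{proof}

\begin{remark}
For $M=P/I$ and $i=1$, Theorem \ref{Artin Rees} now reads $IS\cap J^{n+e}\subset IJ^n$. Some property of $B$ has to be used in such a statement. For example, let $N=1$ and let $B$ be the square-zero extension $P\oplus P[1/T_1]/P$. Then the image $t_1+u_1$ of $T_1$ in $B[\![u_1]\!]$ kills $\sum_n(-u_1)^nT_1^{-n-1}$, so Taylor expansion is not flat.
\end{remark}

\subsection{Comparing with the derived de Rham complex}
Let $A$ be a $k$-affinoid algebra. Since $k/k_0$ is finite, we can write $A=P/I$ with $P$ as above. Choose a simplicial resolution $E_\bullet\to A$ by polynomial $P$-algebras in finitely many variables, with $E_0=P$. For a perfectoid $A$-algebra $B$ put
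\[
D_\bullet=E_\bullet\otimes_P\Lambda_P,\qquad\fJ_\bullet=\ker(D_\bullet\to B).
\]
In any given simplicial degree $m$, we can translate the variables $y$ of $E_m$ by elements of $P$ so that they map to $0$ in $A$. Then $D_m=\Lambda_P[y]$, and $\fJ_m=(J,y)$ is generated by a regular sequence.

\begin{proposition}\label{model}
There are isomorphisms of towers
\[
\dR^\an_{B/A}/\Fil^n\cong\dR_{B/\Lambda_A}/\Fil^n\cong|D_\bullet/\fJ_\bullet^n|,
\]
where the middle term is the algebraic derived de Rham complex. The first is natural in $A\to B$. In particular:
\begin{enumerate}
\item $\rmH_0(\dR^\an_{B/A}/\Fil^n)=\Lambda_A/\ker(\theta)^n=S/(IS+J^n)$;
\item $\Gr^1_{B/A}$ is the cone of the map $\LL_{A/P}[-1]\ot_AB\to J/J^2$ induced by $I\to J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_0$ be a ring of definition, written as a quotient of some $P_0=W\langle T\rangle$. Put $\Lambda_0=A_0\widehat\otimes_W\Ainf(B^+)$ and $\Lambda_0'=P_0\widehat\otimes_W\Ainf(B^+)$. The ring $\Lambda_0'$ is the $p$-adic completion of a free module over the Noetherian ring $P_0$. So it is flat over $P_0$, and $\Lambda_0=A_0\otimes_{P_0}\Lambda_0'$. Consider the maps
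\[
(\dR_{B^+/A_0}/\Fil^n)^\wedge_p\longrightarrow(\dR_{B^+/\Lambda_0}/\Fil^n)^\wedge_p\longleftarrow\dR_{B^+/\Lambda_0}/\Fil^n.
\]
Since $\Ainf(B^+)/p$ is perfect, $\LL_{\Lambda_0/A_0}$ vanishes modulo $p$, so the left map is an isomorphism on graded pieces. The complex $\LL_{B^+/\Lambda_0'}$ is perfect, and $\LL_{\Lambda_0/\Lambda_0'}$ is a base change of the pseudo-coherent complex $\LL_{A_0/P_0}$. Hence $\LL_{B^+/\Lambda_0}$ and its derived wedge powers are pseudo-coherent over $B^+$, and therefore derived $p$-complete. So the right map is an isomorphism too. Inverting $p$ gives the first isomorphism of the statement.

In the same way $\Lambda_P$ is flat over $P$ and $\Lambda_A=A\otimes_P\Lambda_P$, so $D_\bullet$ is a resolution of $\Lambda_A$. The map $|\dR_{B/D_\bullet}/\Fil^n|\to\dR_{B/\Lambda_A}/\Fil^n$ is an isomorphism, because cotangent complexes and derived wedge powers commute with geometric realizations. For a $\QQ$-algebra $D$ and an ideal $\fJ$ generated by a regular sequence, the structure map from $D$ induces an isomorphism $D/\fJ^n\cong\dR_{(D/\fJ)/D}/\Fil^n$. Indeed, by Tor-independent base change this reduces to $\QQ[x_1,\dots,x_l]\to\QQ$, where it is a case of \cite[VIII.2.2.8]{Ill72}. Applying this in each simplicial degree gives the second isomorphism, and (1) follows. Part (2) is the transitivity triangle of $\Lambda_P\to\Lambda_A\to B$.
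\end{proof}

Each connective complex $\dR^\an_{B/A}/\Fil^n$ maps to its $\rmH_0$. In the limit we obtain a natural filtered map of algebras
\[
\gamma\colon\hdR_{B/A}\longrightarrow\OB(B/A).
\]
As $\ker(\theta)$ is finitely generated, the filtration on the target is the $\ker(\theta)$-adic one.

\begin{theorem}\label{affinoid comparison}
Let $A=P/I$ be a $k$-affinoid algebra. There is an integer $e$ such that the following hold for every perfectoid $A$-algebra $B$.
\begin{enumerate}
\item For $i\geq1$ the tower $\big(\rmH_i(\dR^\an_{B/A}/\Fil^n)\big)_n$ is $(e+i)$-null.
\item The map $\gamma$ is an isomorphism of underlying algebras, and it maps $\rmH_0(\Fil^n)$ onto $\ker(\theta)^n$.
\item The ring $\OB(B/A)$ equals $S/IS$, and is flat over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e$ be the constant of Theorem \ref{Artin Rees} for $M=A$. We omit the simplicial index. Since $E$ is a free resolution of the $P$-module $A$, we have
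\[
\pi_i(D/J^nD)=\Tor_i^P(A,S/J^n).
\]
Let $\fb$ be the image of $\fJ$ in $D/JD=E\otimes_PB$. This simplicial ideal vanishes in degree $0$ and is generated by a regular sequence in each degree. For such an ideal, Quillen's connectivity theorem \cite[Theorem 6.12]{Qui70} states that $\pi_j(\fb^m)=0$ for $j<m$.

Fix $n\geq0$ and $i\geq1$, and put $l=n+e$ and $m=l+i$. Filter the kernel of
\[
D/J^lD\longrightarrow D/(J^lD+\fJ^m)
\]
by its intersections with the $J^aD/J^lD$. From $\fJ=(J,y)\subset\Lambda_P[y]$ we see that the graded pieces are $J^a/J^{a+1}\otimes_B\fb^{m-a}$ for $0\leq a<l$. As $m-a>i$, they have no homotopy in degrees $\leq i$. So the displayed map is an isomorphism on $\pi_i$. The map $\pi_i(D/\fJ^m)\to\pi_i(D/\fJ^n)$ therefore factors as
\[
\pi_i(D/\fJ^m)\to\pi_i\big(D/(J^lD+\fJ^m)\big)\cong\pi_i(D/J^lD)\to\pi_i(D/J^nD)\to\pi_i(D/\fJ^n).
\]
The map from $\pi_i(D/J^lD)$ to $\pi_i(D/J^nD)$ is zero by the choice of $e$. By Proposition \ref{model} this proves (1).

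By (1), the higher homology towers have vanishing $\varprojlim$ and $\varprojlim^1$. The tower of $\rmH_0$'s is $(\Lambda_A/\ker(\theta)^n)_n$, which has surjective transition maps. So $\gamma$ is an isomorphism of underlying algebras. The image of $\rmH_0(\Fil^n)$ is the kernel of the map to $\Lambda_A/\ker(\theta)^n$, which gives (2). Part (3) follows from Corollary \ref{flat} and Proposition \ref{model}(1).
\end{proof}

\begin{remark}
If $A$ is a local complete intersection, the complexes $\dR^\an_{B/A}/\Fil^n$ are uniformly bounded by \eqref{pieces}, so the shift in (1) can be chosen independently of $i$. We do not know whether this is so in general.
\end{remark}

\section{De Rham sheaves}\label{sheaf theory}

\subsection{Hyperdescent}
Tensoring with an unbounded complex need not commute with totalization, so the following statement requires an argument unless $M$ is perfect.

\begin{theorem}\label{hyperdescent}
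Let $A$ be a $k$-affinoid algebra and $M$ a pseudo-coherent complex of $A$-modules. Then $B\mapsto M\ot_AB$ satisfies $v$-hyperdescent on perfectoid $A$-algebras. So do $\Gr^n_{B/A}$, $\dR^\an_{B/A}/\Fil^n$ and $\hdR_{B/A}$.
\end{theorem}

\begin{proof}
The last sentence follows from the first assertion by \eqref{pieces}, since hypersheaves are stable under extensions and limits.

Put $X=\Spa(A,A^\circ)$. We regard rigid spaces as sheaves on the $v$-site of perfectoid spaces over $K$. For a quasi-compact separated rigid space $Y$ over $X$ and an affinoid perfectoid $U=\Spa(B,B^+)$ over $X$, put
\[
\cF_Y(U)=\mathrm{R}\Gamma_v(Y\times_XU,\cO)\in\scrD(A).
\]
This is a hypersheaf in $U$. Call $Y$ \emph{good} if $U\mapsto M\ot_A\cF_Y(U)$ is a hypersheaf. Since $\cF_X(U)=B$, it suffices to show that every $Y$ is good.

Suppose first that $Y=\Spa(A',A'^\circ)$ is smooth and Zariski closed in $\TT^m$. Then $Y\times_XU$ is cut out by finitely many equations in $\TT^m\times U$. Its preimage in the $\ZZ_p^m$-torsor $\Spa(B\langle T_1^{\pm1/p^\infty},\dots,T_m^{\pm1/p^\infty}\rangle)$ is Zariski closed, and hence affinoid perfectoid \cite[Lemma II.2.2]{Sch15}. So $\cF_Y(U)$ is the continuous cohomology of $\ZZ_p^m$ with coefficients in a Banach space, and lies in $\scrD^{[0,m]}$. Put $M'=M\ot_AA'$. Because $\cF_Y(U)$ is bounded above,
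\[
M\ot_A\cF_Y(U)=M'\ot_{A'}\cF_Y(U)=\mathrm{R}\varprojlim_n\big((\tau^{\geq-n}M')\ot_{A'}\cF_Y(U)\big).
\]
Each $\tau^{\geq-n}M'$ is perfect, since $A'$ is regular. Thus the right side is a limit of hypersheaves, and $Y$ is good.

If $Y$ has a finite open cover all of whose finite intersections are good, then $Y$ is good, since $\cF_Y$ is a finite limit of the corresponding hypersheaves. In a separated space, the affinoid opens admitting a closed immersion into a torus are stable under intersection. Hence every smooth $Y$ is good.

We treat the general case by induction on $\dim Y$. By the previous paragraph we may assume that $Y$ is affinoid, and as $\cF_Y=\cF_{Y_{\mathrm{red}}}$ we may assume it is reduced. Affinoid algebras are excellent, so resolution of singularities \cite[Theorem 1.1]{Tem08} applies to the irreducible components of $Y$. It gives a projective morphism $Y'\to Y$, with $Y'$ smooth, which is an isomorphism outside a Zariski closed subspace $Z$, such that $Z$ and $Z'=Z\times_YY'$ have smaller dimension than $Y$.

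We claim that $Y$ is the pushout $Y'\sqcup_{Z'}Z$ of $v$-sheaves. A surjective quasi-compact map of rigid spaces is a surjection of $v$-sheaves \cite[Lemma 12.11]{Sch17}. So we may check the claim after pulling back to $Z$ and to $Y'$. Over $Z$ it is clear. Over $Y'$ it holds because $Y'\times_YY'$ is the union of the diagonal and $Z'\times_ZZ'$, which intersect in $Z'$. As $Z'\to Y'$ is a monomorphism, we obtain a triangle
\[
\cF_Y\longrightarrow\cF_{Y'}\oplus\cF_Z\longrightarrow\cF_{Z'}.
\]
Since $Y'$, $Z$ and $Z'$ are good, so is $Y$.
\end{proof}

\subsection{Comparing with Scholze's de Rham period sheaf}
Let $X$ be any rigid space over $k$. For $U=\Spa(B,B^+)\in X_\pe^\omega$ lying over an affinoid open $\Spa(A,A^\circ)$, consider the filtered algebra $\hdR_{B/A}$. By Theorem \ref{hyperdescent} and the \'etale invariance recalled in Section \ref{recollection}, these algebras define compatible filtered hypersheaves over the affinoid opens of $X$. They glue to a complete filtered hypersheaf $\hdR_{X_\pe/X}$ with $\mathrm{R}\Gamma(U,\hdR_{X_\pe/X})=\hdR_{B/A}$. For local complete intersections this is the object of \cite{GL21}.

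Following \cite{Sch16}, write $U=\varprojlim_j\Spa(A_j,A_j^\circ)$, and let $\OB$ be the sheafification of $U\mapsto\varinjlim_j\OB(B/A_j)$, with its $\ker(\theta)$-adic filtration. If $X$ is reduced, then $A_j^\circ$ is a ring of definition and this is Scholze's formula. By Proposition \ref{model}(1) and \'etale invariance, the transition maps in the colimit are filtered isomorphisms, so the colimit is $\OB(B/A)$.

\begin{theorem}\label{sheaf comparison}
The maps $\gamma$ define a natural filtered map $\gamma\colon\hdR_{X_\pe/X}\to\OB$, for which all assertions of Theorem \ref{intro main} hold. Moreover $\mathrm{R}\Gamma(U,\OB)=\OB(B/A)$ for $U$ as above.
\end{theorem}

\begin{proof}
Part (1) of Theorem \ref{intro main} is a case of Theorem \ref{hyperdescent}. By Theorem \ref{affinoid comparison}(2), the presheaf of discrete rings $U\mapsto\OB(B/A)$ is isomorphic to a hypersheaf. It is therefore a sheaf on the basis, with no higher cohomology on objects of the basis. The remaining assertions follow by sheafifying Theorem \ref{affinoid comparison}, taking for $e$ the largest of the constants attached to a finite affinoid cover.
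\end{proof}

For smooth $X$, the map $\gamma$ is inverse to the isomorphism of \cite[Theorem 4.21]{GL21}, because both are compatible with the maps from $\Lambda_A$.

\subsection{Poincar\'e sequence}

\begin{corollary}\label{Poincare}
Let $X$ be a rigid space over $k$. Give $\OB$ the Hodge filtration by means of $\gamma$, and place $\mathrm{L}\wedge^i\LL^\an_{X/k}$ in filtration degree $i$. Then the filtered sheaf $\BdR$ has a functorial second filtration, which is complete on each $\Fil^n\BdR$ and has graded pieces
\[
\OB\ot_{\cO_X}\mathrm{L}\wedge^i\LL^\an_{X/k}[-i],\qquad i\geq0.
\]
In the language of \cite[Section 2.2]{GL21}, it is a strict exact filtration witnessing the Poincar\'e sequence.
\end{corollary}

\begin{proof}
We have $\hdR_{B/k}=\BdR(B)$ by \cite[Proposition 4.15]{GL21}. Applied to $k\to A\to B$, \cite[Corollary 4.13]{GL21} gives a functorial strict exact filtration on this ring. Its $i$-th graded piece is, up to the shift $[-i]$, the completed tensor product of $\hdR_{B/A}$ with $M=\mathrm{L}\wedge^i\LL^\an_{A/k}$. The complex $M$ and its models over rings of definition are pseudo-coherent, so tensoring with them commutes with limits of towers of connective complexes. Hence the completion can be omitted. By Theorem \ref{hyperdescent} and \eqref{pieces}, each $M\ot_A\Gr^n_{B/A}$ is a hypersheaf in $B$, and therefore so is $M\ot_A\hdR_{B/A}$. Thus the filtration is one of filtered hypersheaves, and we conclude by Theorem \ref{sheaf comparison}.
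\end{proof}

\section{The Hodge filtration}\label{Hodge filtration}

\subsection{The criterion}
Let $A=P/I$ be a $k$-affinoid algebra, $\fp\subset A$ a prime, and $\fq\subset P$ its preimage. The \emph{embedded codimension} at $\fp$ is $\epsilon(\fp)=\edim A_\fp-\dim A_\fp$. If $A$ is a local complete intersection, then
\begin{equation}\label{ecodim}
\epsilon(\fp)=\dim\ker\big(I\otimes_P\kappa(\fq)\to\fq\otimes_P\kappa(\fq)\big)=\dim\rmH_1\big(\LL^\an_{A/k}\ot_A\kappa(\fp)\big).
\end{equation}
The second equality holds because $P/\fq$ is generically smooth, so that $\fq\otimes_P\kappa(\fq)$ injects into $\Omega^\an_{P/k_0}\otimes_P\kappa(\fq)$. In particular $\epsilon$ is upper semicontinuous and compatible with \'etale maps.

\begin{definition}
A rigid space $X$ \emph{satisfies $(F_0)$} if it is a local complete intersection and $\epsilon(\fp)\leq\dim A_\fp$ for every affinoid open $\Spa(A,A^\circ)$ and every prime $\fp\subset A$.
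\end{definition}

This is the condition of Theorem \ref{intro filtered}, and the name is the one used in \cite{SUV12}. It can be checked on an affinoid cover, and it passes to spaces \'etale over $X$.

\begin{theorem}\label{filtered criterion}
For a rigid space $X$ over $k$, the following are equivalent:
\begin{enumerate}
\item $\gamma\colon\hdR_{X_\pe/X}\to\OB$ is a filtered isomorphism;
\item $\Gr^n_{B/A}$ is discrete for all $n$ and all $\Spa(B,B^+)\in X_\pe^\omega$;
\item $X$ satisfies $(F_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The hypersheaf $\Gr^n$ is then an ordinary sheaf, so its values lie in $\scrD^{\geq0}$. By Theorem \ref{hyperdescent} its values on the basis are the $\Gr^n_{B/A}$, which are connective.

\smallskip
(3)$\Rightarrow$(1). By Proposition \ref{model}(1), $\gamma$ is a filtered isomorphism on any object on which all $\Gr^n$ are discrete. So it suffices to show that the complexes \eqref{pieces} are discrete on some basis of $X_\pe$.

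A space \'etale over $X$ is covered by affinoids $Z=\Spa(A,A^\circ)$ with $A=A'/(f_1,\dots,f_c)$, where $A'$ is a rational localization of a torus and $f$ is a regular sequence. Let $\widetilde Z\to Z$ be the toric tower of Lemma \ref{toric}. The objects $\Spa(B,B^+)$ which are pro-finite \'etale over such a $\widetilde Z$ form a basis. For these, $B$ has flat dimension at most $c$ over $A'$ by that lemma.

Let $G$ be a finite $A$-module whose annihilator $(a_1,\dots,a_l)$ has height at least $s$. We claim that
\begin{equation}\label{depth}
\RHom_A(G,B)\in\scrD^{\geq s}.
\end{equation}
Lift the $a_j$ to $A'$. The ideal $(f,a)$ of the regular ring $A'$ has height at least $s+c$, so $\Kos^\vee(f,a;A')\in\scrD^{\geq s+c}$. Hence $\Kos^\vee(f,a;B)\in\scrD^{\geq s}$. It follows that
\[
\RHom_A\big(G,\Kos^\vee(f,a;B)\big)=\RHom_A\big(\Kos(f,a;G),B\big)
\]
lies in $\scrD^{\geq s}$. The differentials of $\Kos(f,a;G)$ vanish, so $\RHom_A(G,B)$ is a direct summand. This proves \eqref{depth}.

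Let $M=\LSym^j_A\LL^\an_{A/k}$, a perfect complex. By \eqref{ecodim}, the localization of $\LL^\an_{A/k}$ at $\fp$ is represented by a two-term complex of free modules with a term of rank $\epsilon(\fp)$ in degree $-1$. So $M_\fp$ has Tor amplitude in $[-\epsilon(\fp),0]$. By $(F_0)$, the module $\rmH^s(M^\vee)$ is supported at primes of height at least $s$. Now $M\ot_AB=\RHom_A(M^\vee,B)$ is a finite successive extension of the complexes $\RHom_A(\rmH^s(M^\vee),B)[s]$, which lie in $\scrD^{\geq0}$ by \eqref{depth}. Being also connective, $M\ot_AB$ is discrete.

\smallskip
(2)$\Rightarrow$(3). We may assume that $X=\Spa(A,A^\circ)$ is Zariski closed in a torus. Let $U=\Spa(B,B^+)$ be its toric tower, which surjects onto $X$. Write $A=P/I$.

\emph{Step 1: $A$ is a local complete intersection.}
By \eqref{Faltings}, $\rmH_i(\LL^\an_{A/k}\ot_AB)=0$ for $i\geq2$. Represent $\LL^\an_{A/k}$ by a complex of finite free modules in homological degrees $\geq0$, and rescale its differentials by powers of $p$. We obtain a complex $F$ of finite free $B^+$-modules with $F[1/p]\cong\LL^\an_{A/k}\ot_AB$. By the open mapping theorem, each $\rmH_i(F)$ with $i\geq2$ is killed by a power of $p$. So for $i\geq3$, the groups $\rmH_i(F/p^m)$ are killed by a power of $p$ independent of $m$.

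Let $\fm\subset A$ be a maximal ideal, and let $\bar B$ be the perfectoid ring of the Zariski closed subspace of $U$ defined by $\fm$. By Lemma \ref{bounded torsion}, $\LL^\an_{A/k}\ot_A\bar B$ is bounded. As $\bar B$ is a non-zero algebra over the field $A/\fm$, the complex $\LL^\an_{A/k}\ot_AA/\fm$ is bounded, and hence so is $\LL_{A/P}\ot_AA/\fm$. Thus $\LL_{A/P}\otimes_AA_\fm$ is perfect. Since $A$ has finite flat dimension over $P$, Avramov's theorem \cite{Avr99} shows that $I$ is generated by a regular sequence at $\fm$.

\emph{Step 2: linear terms.}
Let $\fp\subset A$ be a prime with preimage $\fq\subset P$, and let $f\in I\cap\fq^2$. We claim that the class $\ell\in J/J^2=\bigoplus_iBu_i$ of $f$ has its coefficients in $\sqrt{\fp B}$.

Take $B\to B^\bullet$ as in Lemma \ref{points}. The ideal $\fp B^0$ is generated by one element $b$. We first show that the coefficients of $\ell$ lie in $bB^0$. After splitting $B^0$ into two factors, we may assume that $b$ is either zero or a non-zero-divisor. Lift it to $\tilde b\in S(B^0)$, taking $\tilde b=0$ if $b=0$. The image of $\fq$ lies in $(\tilde b)+J$, so
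\[
f\in\tilde b^2x+\tilde bJ+J^2\qquad\text{for some }x\in S(B^0).
\]
Since $f\in J$, we have $b^2\theta(x)=0$. So $\tilde b=0$ or $x\in J$. In both cases $f\in\tilde bJ+J^2$, as required.

Now let $g\in B$ be a coefficient of $\ell$, and let $a_1,\dots,a_l$ generate $\fp$. As $g\in\fp B^0$, it kills all the modules $\rmH_i(a;B^m)$. These form the $l+1$ rows of a spectral sequence of $B$-modules converging to $\rmH_*(a;B)$. Hence $g^{l+1}$ kills $\rmH_0(a;B)=B/\fp B$, which proves the claim.

\emph{Step 3: the inequality.}
Put $\epsilon=\epsilon(\fp)$ and $s=\dim A_\fp$. By \eqref{ecodim}, we can choose $f_1,\dots,f_c\in I$ which form a regular sequence generating $I_\fq$, with $f_1,\dots,f_\epsilon\in\fq^2$. Let $\ell_1,\dots,\ell_c$ be their classes in $J/J^2$, and put $R=(B\otimes_AA_\fp)[u]$. By Proposition \ref{model}(2),
\[
\bigoplus_n\Gr^n_{B/A}\otimes_AA_\fp\cong\Kos(\ell_1,\dots,\ell_c;R),
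\]
so this Koszul complex is discrete. The $\ell_i$ are homogeneous of degree $1$. By the graded Nakayama lemma we can drop them one at a time, and $\Kos(\ell_1,\dots,\ell_\epsilon;R)$ is discrete as well. By taking successive extensions, the same holds for $\ell'=(\ell_1^m,\dots,\ell_\epsilon^m)$ for any $m\geq1$. Equivalently, $\Kos^\vee(\ell';R)\in\scrD^{\geq\epsilon}$.

Let $z_1,\dots,z_s$ be a system of parameters of $A_\fp$. By Step 2, the entries of $\ell'$ lie in $(z)R$ for large $m$. By \eqref{Koszul splitting}, $\Kos^\vee(z;R)$ is then a direct summand of $\Kos^\vee(z,\ell';R)$, which lies in $\scrD^{\geq\epsilon}$.

On the other hand, $\fp$ is the support of a point of $X$: extend the Gauss norm along a Noether normalization of $A/\fp$. This point lifts to $U$, so $\fp$ is in the image of $\Spec B$. Hence $\rmH^s(\Kos^\vee(z;R))=R/(z)$ is non-zero, and $s\geq\epsilon$.
\end{proof}

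\subsection{Examples}
A reduced hypersurface has $\epsilon\leq1$ everywhere and $\epsilon=0$ at its generic points, so it satisfies $(F_0)$. A curve satisfies $(F_0)$ exactly when it is reduced with planar singularities. Thus $\gamma$ is not a filtered isomorphism for the reduced complete intersection $x^2=y^2=z^2$ in affine $3$-space. An isolated complete intersection singularity of dimension $d$ satisfies $(F_0)$ exactly when its embedding dimension is at most $2d$.

The argument of Step 1 above needs only that $\Gr^1_{B/A}$ be bounded. So if $X$ is not a local complete intersection, for instance if it is the cone over the twisted cubic, then $\Gr^1$ has cohomology in infinitely many degrees on some object of $X_\pe^\omega$. By Theorem \ref{sheaf comparison}, the complex $\hdR_{X_\pe/X}$ is nevertheless an ordinary sheaf.

\section{Appendix: Tor dimension of Zariski closed immersions}

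Let $U'=\Spa(B',B'^+)$ be an affinoid perfectoid space over $K$, and let $f_1,\dots,f_c\in B'$. The Zariski closed subspace defined by the $f_i$ is an affinoid perfectoid $\Spa(B'',B''^+)$, where $B''^+$ is the $p$-adic completion of the colimit of the rings $\cO^+(U'_n)$ for
\[
U'_n=\{|f_1|,\dots,|f_c|\leq|p|^n\};
\]
see \cite[Lemma II.2.2]{Sch15}. Let $\Spa(B,B^+)$ be pro-finite \'etale over $\Spa(B'',B''^+)$, possibly equal to it. The first lemma is a variant of known results; compare \cite{BIM19} and \cite[Section 4]{IN26}.

\begin{lemma}\label{almost Tor}
If $G$ is a $B'^+$-module killed by a power of $p$, then $\Tor_i^{B'^+}(G,B^+)$ is almost zero for $i>c$.
\end{lemma}

\begin{proof}
We may assume that $pG=0$ and that $f_i\in B'^+$. All the rings are $p$-torsion free, and $B^+/p$ is almost flat over $B''^+/p$ by almost purity \cite[Theorem 7.9]{Sch12}. So it suffices to show that each $\cO^+(U_n')/p$ has almost flat dimension at most $c$ over $B'^+/p$.

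Choose $\varpi\in K^\flat$ with $|\varpi^\sharp|=|p|$, and put $R=B'^{\flat+}$, so that $R/\varpi=B'^+/p$. By the approximation lemma \cite[Corollary 6.7]{Sch12}, there are $g_1,\dots,g_c\in R$ with $U'_n=\{|g_i^\sharp|\leq|p|^n\}$. By \cite[Lemma 6.4]{Sch12}, $\cO^+(U'_n)/p$ is almost isomorphic to $R''/\varpi$, where $R''=R[(g_i/\varpi^n)^{1/p^\infty}]\subset R[1/\varpi]$. The ring $R''$ is the quotient of
\[
R'=R[z_1^{1/p^\infty},\dots,z_c^{1/p^\infty}]/\big((\varpi^nz_i-g_i)^{1/p^\infty};\ 1\leq i\leq c\big)
\]
by its $\varpi$-power torsion, which is almost zero because $R'$ is perfect. In a perfect ring, an ideal of the form $(h^{1/p^\infty})$ is flat \cite[proof of Lemma 3.16]{BS17}. Applying this $c$ times shows that $R'$ has flat dimension at most $c$ over $R$. Since $G\ot_{R/\varpi}R''/\varpi=G\ot_RR''$, the lemma follows.
\end{proof}

\begin{lemma}\label{bounded torsion}
Let $F$ be a complex of finite free $B'^+$-modules in homological degrees $\geq0$, and let $a\geq0$. Suppose that for each $i>a$ the groups $\rmH_i(F/p^m)$ are killed by a power of $p$ independent of $m$. Then $\rmH_i(F\otimes_{B'^+}B)=0$ for $i>a+c$.
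\end{lemma}

\begin{proof}
Consider the spectral sequence
\[
\Tor_s^{B'^+}\big(\rmH_t(F/p^m),B^+\big)\Longrightarrow\rmH_{s+t}(F\otimes_{B'^+}B^+/p^m).
\]
If $s+t>a+c$, then $t>a$ or $s>c$. By the hypothesis and Lemma \ref{almost Tor}, the abutment in each degree $i>a+c$ is killed by a power of $p$ independent of $m$. Since $B^+$ is $p$-adically complete, the Milnor sequence shows that $\rmH_i(F\otimes_{B'^+}B^+)$ is killed by a power of $p$.
\end{proof}

The \emph{toric tower} of a rigid space over $\TT^m$ is the pullback of the pro-finite \'etale cover $\varprojlim_j\Spa\big(k(\mu_{p^j})\langle T_1^{\pm1/p^j},\dots,T_m^{\pm1/p^j}\rangle\big)$.

\begin{lemma}\label{toric}
Let $Y=\Spa(A',A'^\circ)$ be a rational subset of $\TT^m$, and let $Z\subset Y$ be the closed subspace defined by $f_1,\dots,f_c\in A'$. Then the toric tower $\widetilde Z$ is an affinoid perfectoid object of $Z_\pe$. If $\Spa(B,B^+)$ is pro-finite \'etale over $\widetilde Z$, then $B$ has flat dimension at most $c$ over $A'$.
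\end{lemma}

\begin{proof}
The toric tower $\widetilde Y=\varprojlim Y_j$ and its rational subsets are affinoid perfectoid \cite[Example 4.4, Lemma 4.5]{Sch13}. Let $\Spa(B',B'^+)$ be the space associated with $\widetilde Y$, and write $\widetilde Z=\varprojlim Z_j$. Every function on $Z_j$ lifts to $Y_j$. By compactness of the constructible topology, an inequality $|g|\leq|p|^l$ that holds on $Z_j$ also holds on $Y_{j,n}=\{|f_1|,\dots,|f_c|\leq|p|^n\}\subset Y_j$ for large $n$. Therefore
\[
\cO^+(Z_j)/p^l=\varinjlim_n\cO^+(Y_{j,n})/p^l.
\]
Passing to the colimit over $j$, we see that $\widetilde Z$ is affinoid perfectoid, with associated space $\Spa(B'',B''^+)$. So we are in the setting of the preceding lemmas.

The ring $B'$ is the completed base change to $A'$ of $K\langle T^{\pm1/p^\infty}\rangle$, which is a completed direct sum of copies of $k\langle T^{\pm1}\rangle$. So $B'$ is a completed direct sum of copies of $A'$. Let $A_0'\supset\cO_k$ be a ring of definition of $A'$, and let $L\subset B'$ be the corresponding completed direct sum of copies of $A_0'$. Both $L$ and $B'^+$ are open and bounded. Hence multiplication by some $p^b$ on $B'^+$ factors $A_0'$-linearly through $L$.

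Let $G$ be a finite $A'$-module. Choose a finite $A_0'$-submodule $G_0$ with $G_0[1/p]=G$, and a resolution $F_0\to G_0$ by finite free $A_0'$-modules. As $G_0$ is $p$-torsion free, $F_0/p^l$ is discrete for every $l$, and so is $F_0\otimes_{A_0'}L/p^l$. Hence $p^b$ kills the higher homology of $F_0\otimes_{A_0'}B'^+/p^l$. Lemma \ref{bounded torsion} with $a=0$ now gives $\Tor_i^{A'}(G,B)=0$ for $i>c$.
\end{proof}

\end{document}
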